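\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\KP}{KP}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\begin{document}

\title{Prime and Primitive Ideals of Steinberg and Kumjian--Pask Algebras over Arbitrary Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be any ring with identity and let $G$ be an ample groupoid with a grading by an abelian group that is injective on isotropy. All prime ideals of the Steinberg algebra $A_R(G)$, and all inclusions between them, are determined. This covers the Leavitt path algebras of arbitrary graphs and the Kumjian--Pask algebras of all finitely aligned higher-rank graphs. For a second countable ample groupoid with polycyclic-by-finite isotropy and a commutative ring $R$, every prime ideal is shown to be induced from a prime ideal of an isotropy group ring. Exel's Effros--Hahn conjecture on primitive ideals is proved for second countable groupoids with finitely generated abelian isotropy over uncountable fields. In general it is shown to be false, over every nonzero commutative ring.
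\end{abstract}

\section{Introduction}

The prime ideals of the Leavitt path algebra $L_K(E)$ over a field were described in \cite{APS} for row-finite graphs and by Rangaswamy \cite{Ra} for arbitrary graphs. Extensions of this result have been partial. Rigby and van den Hove \cite{RV} classified the ideals of $L_R(E)$ for commutative $R$ and obtained necessary conditions for an ideal to be prime. For Kumjian--Pask algebras of row-finite higher-rank graphs over a field, the graded primes are known \cite{KLA,HM}, and these are all the primes when the graph is strongly aperiodic. Nguyen \cite{Ng} recently treated commutative coefficients for finite strongly aperiodic graphs and their split pullbacks. Steinberg \cite{St3} studied when a groupoid algebra is a prime ring.

In this paper we determine all the primes for a class of algebras containing these graph and higher-rank graph algebras. Let $G$ be an ample groupoid that is injectively graded by an abelian group. Our main result (Theorem \ref{main}) says that the prime ideals of $A_R(G)$ correspond bijectively to pairs $(Y,\q)$. Here $Y$ is an irreducible closed invariant set of units and $\q$ is a prime ideal of the group ring $R[\Pi_Y]$ of its group of periods. The ring $R$ need not be commutative, and no countability or aperiodicity is assumed. We deduce generators for the primes of $L_R(E)$, recovering the main theorem of \cite{Ra} when $R$ is a field, and a classification of the primes of $\KP_R(\Lambda)$ for every finitely aligned $k$-graph $\Lambda$. We then determine all inclusions between primes (Theorem \ref{order}).

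Next we drop the grading. The natural statement to hope for is that every prime ideal is induced from a prime ideal of an isotropy group ring. Its analogue for primitive ideals is Exel's Effros--Hahn conjecture (see \cite{DE,St2}). Every ideal is an intersection of induced ideals \cite{DE,De,St2}, and Steinberg \cite{St2} proved that each primitive ideal is induced from a single, not necessarily simple, module. He also proved the conjecture when the isotropy group rings are left max rings, a condition which excludes infinite cyclic isotropy. We prove the statement on primes for second countable groupoids whose isotropy group algebras satisfy the ascending chain condition on ideals (Theorem \ref{induced}). We prove Exel's conjecture for second countable groupoids with finitely generated abelian isotropy over uncountable fields (Theorem \ref{exel}). Both statements are false in general, over every coefficient ring (Theorem \ref{counter}). Over a countable field, Exel's conjecture fails even for a $2$-graph with one vertex. We also list the primitive ideals of $\KP_K(\Lambda)$ when $K$ is uncountable, and for every field when $\Lambda$ is finite without sources. The case of an infinite $k$-graph over a countable field is not settled here.

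The parameters in Theorem \ref{main} are modelled on the $C^*$-algebraic theory. There, for second countable amenable groupoids, primitive ideals are indexed by orbit closures and characters of essential isotropy groups. This is due to Carlsen, Kang, Shotwell and Sims \cite{CKSS}, Sims and Williams \cite{SW}, and Christensen and Neshveyev \cite{CN1,CN2}; the topology is described in \cite{BCS,CN2}. None of the analytic results is used in our proofs.

\section{Preliminaries}

Throughout, $R$ is a nonzero ring with identity. It is not assumed commutative until Section 5. Ideals are two-sided, and primitive means left primitive.

An \emph{ample groupoid} $G$ is an \'etale groupoid whose unit space $X$ is locally compact, Hausdorff and totally disconnected. The range and source maps are $r$ and $s$. The letters $U,V,W$ denote compact open sets of units. A \emph{bisection} is a compact open subset $B$ of $G$ on which $r$ and $s$ are injective. For $z\in s(B)$, we write $B\cdot z$ for the range of the arrow of $B$ with source $z$. Two bisections containing the same arrow coincide over a neighbourhood of its source.

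The \emph{Steinberg algebra} $A=A_R(G)$ \cite{St1} consists of the finite sums of functions $\rho1_B$, with $\rho\in R$ and $B$ a bisection. The product is convolution, so $(\rho1_B)(\rho'1_{B'})=\rho\rho'1_{BB'}$. The elements $1_U$ are local units. A proper ideal $P$ is prime if and only if $fAg\subset P$ implies $f\in P$ or $g\in P$.

A set of units is \emph{invariant} if it is a union of orbits. A nonempty closed invariant set $Y$ is \emph{irreducible} if any two nonempty relatively open invariant subsets of $Y$ meet. Orbit closures are irreducible. If $G$ is second countable, Baire's theorem gives the converse.

Let $\Gamma$ be an abelian group. We say that $G$ is \emph{injectively graded} by $\Gamma$ if it carries a continuous homomorphism $G\to\Gamma$, the degree, which is injective on each isotropy group. An arrow is then determined by its range $y$, degree $n$ and source $z$, and we write it as $(y,n,z)$. Such a groupoid is Hausdorff, so $A$ consists of the locally constant functions of compact support, and $A=R\otimes_\Z A_\Z(G)$. Every bisection is a finite disjoint union of bisections of constant degree. For a closed invariant set $Y$, restriction is a surjective homomorphism $A\to A_R(G|_Y)$. Its kernel is generated by the $1_U$ with $U\cap Y=\emptyset$.

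Let $E$ be an arbitrary graph. We write $w\ge v$ if there is a path from $w$ to $v$, and put $M(v)=\{w:w\geq v\}$. A set $M$ of vertices satisfies \emph{MT-3} if for all $v,w\in M$ there is $u\in M$ with $v\geq u$ and $w\geq u$. Let $H\subset E^0$ be hereditary and saturated. Its set $B_H$ of \emph{breaking vertices} consists of the infinite emitters that emit a finite nonzero number of edges with range outside $H$. For $v\in B_H$ put $v^H=v-\sum ee^*$, the sum being over these edges. For $S\subset B_H$, the ideal $I_{(H,S)}$ is generated by $H$ and the $v^H$ with $v\in S$. The quotient graph $E\backslash(H,S)$ is obtained by deleting $H$ and the edges ending in $H$, and then adding, for each $u\in B_H\setminus S$, a sink $u'$ and a copy ending at $u'$ of each edge ending at $u$ (see \cite{To}).

The boundary path groupoid $G_E$ is injectively graded by $\Z$, and $L_R(E)\cong A_R(G_E)$. Under this isomorphism $\mu\nu^*$ is the characteristic function of
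\[
Z(\mu,\nu)=\{(\mu y,|\mu|-|\nu|,\nu y): y\text{ a boundary path}\}.
\]
We put $Z(\mu)=Z(\mu,\mu)$. The closed invariant sets correspond bijectively to the pairs $(H,S)$. The set $Y$ attached to $(H,S)$ consists of the boundary paths that avoid $H$ and do not end at a vertex of $S$. The kernel of restriction to $Y$ is $I_{(H,S)}$, and $G_E|_Y$ is the groupoid of $E\backslash(H,S)$; a path ending at $u\in B_H\setminus S$ is identified with its copy ending at $u'$. See \cite{CMMS,Ri,RV} for these facts.

Similarly, a countable finitely aligned $k$-graph $(\Lambda,d)$ has a second countable boundary path groupoid $G_\Lambda$. It is injectively graded by $\Z^k$ and covered by the bisections $Z(\mu,\nu)$ of degree $d(\mu)-d(\nu)$. We have $\KP_R(\Lambda)\cong A_R(G_\Lambda)$, with $s_\mu s_{\nu^*}\mapsto1_{Z(\mu,\nu)}$ \cite{CP}. For noncommutative $R$, both graph algebras are understood to be obtained from the case $R=\Z$ by tensoring with $R$.

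\section{Prime ideals of $A_R(G)$}

In this section and the next, $G$ is injectively graded by an abelian group $\Gamma$. We write $t^n$, $n\in\Gamma$, for the basis of $R[\Gamma]$; these elements are central units. For $f\in A$ and $y,z\in X$ put
\[
f[y,z]=\sum_{n}f(y,n,z)\,t^n\in R[\Gamma],
\]
the sum being over the arrows from $z$ to $y$. This matrix determines $f$, it has finitely many nonzero entries in each row and column, and $(fg)[y,z]=\sum_wf[y,w]g[w,z]$. Hence, for a closed invariant set $Y$ and an ideal $I$ of $R[\Gamma]$,
\[
P(Y,I)=\{f\in A: f[y,z]\in I\text{ for all }y,z\in Y\}
\]
is an ideal of $A$.

\begin{definition}
Let $Y$ be irreducible and $h\in\Gamma$. Let $Y_h$ be the set of $y\in Y$ for which some bisection $B$ of degree $h$ has $y\in s(B)$ and fixes every point of $Y\cap s(B)$. The \emph{group of periods} of $Y$ is $\Pi_Y=\{h:Y_h\ne\emptyset\}$.
\end{definition}

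Each $Y_h$ is open in $Y$, and it is invariant because $\Gamma$ is abelian. Also $Y_0=Y$ and $Y_h\cap Y_{h'}\subset Y_{h-h'}$. By irreducibility, $\Pi_Y$ is therefore a subgroup, and $Y_F=\bigcap_{h\in F}Y_h$ is nonempty for each finite $F\subset\Pi_Y$. We write $Y_a$ for $Y_F$ when $F$ is the support of $a\in R[\Pi_Y]$.

For an ideal $\q$ of $R[\Pi_Y]$ we abbreviate $P(Y,\q R[\Gamma])$ to $P(Y,\q)$. Note that $\q R[\Gamma]=\bigoplus t^n\q$, where $n$ runs over coset representatives of $\Pi_Y$. In particular $\q R[\Gamma]\cap R[\Pi_Y]=\q$.

The proof of the main theorem rests on three lemmas.

\begin{lemma}\label{local}
Let $f\in A$ and $(y,n,z)\in G$. Write $t^{-n}f[y,z]=\sum_{h\in F}a_ht^h$ with all $a_h\neq0$. For $h\in F$ let $C_h$ be a bisection of degree $h$ containing $(z,h,z)$. Then $\sum_{h\in F}a_h1_{C_hU}\in AfA$ for all sufficiently small neighbourhoods $U$ of $z$.
\end{lemma}

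\begin{proof}
Choose a bisection $B\ni(y,n,z)$ of degree $n$ whose range contains no $y'\ne y$ with $f[y',z]\neq0$. Then $1_{B^{-1}}f-\sum a_h1_{C_h}$ vanishes on $s^{-1}(z)$. Its support is compact, so it is annihilated on the right by $1_U$ for small $U$.
\end{proof}

For the next two lemmas, suppose that $X$ is irreducible and put $\Pi=\Pi_X$. If $V\subset X_h$, then $V^h=\{(y,h,y):y\in V\}$ is a bisection. For $a=\sum a_ht^h\in R[\Pi]$ and $V\subset X_a$, define
\[
a_V=\sum_h a_h1_{V^h}.
\]
Its matrix is diagonal, with entry $a$ at the points of $V$ and $0$ elsewhere. Comparing matrices gives
\begin{equation}\label{comm}
a_V\,(\rho1_B)\,b_W=1_{VBW}\,(a\rho b)_W\qquad(V\subset X_a,\ W\subset X_a\cap X_b)
\end{equation}
for every $\rho\in R$ and every bisection $B$. The following lemma is a form of the usual uniqueness argument (compare \cite{CEP}).

\begin{lemma}\label{extract}
If $I$ is an ideal of $R[\Gamma]$ and $f\notin P(X,I)$, then $AfA$ contains an element $b_V$ with $V\ne\emptyset$ and $b\in R[\Pi]\setminus I$.
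\end{lemma}

\begin{proof}
By Lemma \ref{local}, $AfA$ contains $g=\sum_{h\in F}a_h1_{C_h}$, where $C_h$ has degree $h$, all $C_h$ have the same source $U\neq\emptyset$, and $a=\sum a_ht^h\notin I$. The finitely many sets $\{w\in U:C_h\cdot w=C_{h'}\cdot w\}$ are closed, so their boundaries are nowhere dense. Choose $w\in U$ outside all these boundaries.

The entries in column $w$ of $g$ add up to $a$, so $g[y,w]\notin I$ for some $y$. Put $F_0=\{h\in F:C_h\cdot w=y\}$ and fix $m\in F_0$. Take a neighbourhood $V$ of $w$ so small that $C_h$ and $C_m$ act alike on $V$ for $h\in F_0$, while $r(C_hV)\cap r(C_mV)=\emptyset$ for $h\in F\setminus F_0$. Then $V\subset X_{h-m}$ for $h\in F_0$, and
\[
1_{(C_mV)^{-1}}\,g\,1_V=\sum_{h\in F_0}a_h1_{V^{h-m}}=\bigl(t^{-m}g[y,w]\bigr)_V.\qedhere
\]
\end{proof}

\begin{lemma}\label{generate}
Let $\q$ be an ideal of $R[\Pi]$ and let $f\in P(X,\q)$. There is a nonempty open invariant set $O$ such that, for every $V\subset O$, the element $f1_V$ lies in the ideal generated by the elements $a_W$ with $a\in\q$.
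\end{lemma}

\begin{proof}
Write $f=\sum_i\rho_i1_{B_i}$ with $B_i$ of degree $n_i$. Let $F$ be the set of differences $n_i-n_j$ that lie in $\Pi$, and put $O=X_F$. By compactness it suffices to treat small neighbourhoods $V$ of a point $z\in O$.

Among the indices with $z\in s(B_i)$, write $i\sim j$ if $B_i\cdot z=B_j\cdot z$ and $n_i-n_j\in\Pi$. In that case $B_i$ and $B_jV^{n_i-n_j}$ contain the same arrow with source $z$. So for small $V$ we have $B_iV=B_jV^{n_i-n_j}$ whenever $i\sim j$, and $B_iV=\emptyset$ whenever $z\notin s(B_i)$. Letting $j$ run over representatives of the classes, we get
\[
f1_V=\sum_j1_{B_j}(a_j)_V,\qquad a_j=\sum_{i\sim j}\rho_it^{n_i-n_j}.
\]
Now $t^{n_j}a_j$ is the component of $f[B_j\cdot z,z]\in\q R[\Gamma]$ along the coset $n_j+\Pi$. Hence $a_j\in\q$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be an ample groupoid injectively graded by an abelian group, and let $R$ be any ring with identity. The map
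\[
(Y,\q)\longmapsto P(Y,\q)
\]
is a bijection from the set of pairs with $Y$ an irreducible closed invariant set and $\q$ a prime ideal of $R[\Pi_Y]$ onto the set of prime ideals of $A_R(G)$. The pair is recovered as follows:

(i) $1_U\in P(Y,\q)$ if and only if $U\cap Y=\emptyset$;

(ii) an element whose restriction to $G|_Y$ is $a_V$, with $V\neq\emptyset$, lies in $P(Y,\q)$ if and only if $a\in\q$.
\end{theorem}

\begin{proof}
Statements (i) and (ii) follow from the definitions, and they show that the map is injective.

To see that $P(Y,\q)$ is prime, restrict to $Y$ and so assume $Y=X$. Let $f,g\notin P(X,\q)$. By Lemma \ref{extract} there are $a_V\in AfA$ and $b_W\in AgA$ with $a,b\notin\q$ and $V,W\neq\emptyset$. As $\q$ is prime and the $t^h$ are central units, $a\rho b\notin\q$ for some $\rho\in R$. By irreducibility some bisection $B$ contains an arrow $(y,n,z)$ with $y\in V$ and $z\in W$. The $(y,z)$ entry of $a_V(\rho1_B)b_W$ is $a\rho b\,t^n\notin\q R[\Gamma]$. Thus $(AfA)(AgA)\not\subset P(X,\q)$.

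Conversely, let $P$ be a prime ideal. Let $Y$ be the complement of the union of all $U$ with $1_U\in P$. By compactness, $1_U\in P$ if and only if $U\cap Y=\emptyset$. The set $Y$ is nonempty, and it is invariant because $1_{r(BU)}=1_B1_U1_{B^{-1}}$. If $U$ and $V$ meet $Y$, then $1_UA1_V\not\subset P$, so $1_{UBV}\notin P$ for some bisection $B$. Then $s(UBV)$ meets $Y$, and an arrow joins $V\cap Y$ to $U\cap Y$. Hence $Y$ is irreducible. Since $P$ contains the kernel of restriction to $Y$, we may assume that $Y=X$. Now $1_V\notin P$ for every $V\neq\emptyset$.

Suppose that $a_W\in P$ for one nonempty $W\subset X_a$. For any $V\subset X_a$, \eqref{comm} gives
\[
a_V(\rho1_B)1_W=1_{VBW}\,a_W\,(\rho1_W)\in P .
\]
So $a_VA1_W\subset P$, and therefore $a_V\in P$. Thus the set
\[
\q=\{a\in R[\Pi]:a_V\in P\text{ for some nonempty }V\subset X_a\}
\]
is unchanged if ``some'' is replaced by ``every''. On a nonempty $V\subset X_a\cap X_b$ we have $(a+b)_V=a_V+b_V$ and $(ab)_V=a_Vb_V$. Hence $\q$ is an ideal, and $1\notin\q$. If $aR[\Pi]b\subset\q$, then $a_VAb_V\subset P$ by \eqref{comm}, so $a\in\q$ or $b\in\q$. Thus $\q$ is prime.

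Lemma \ref{extract}, with $I=\q R[\Gamma]$, shows that $P\subset P(X,\q)$. Let $f\in P(X,\q)$, take $O$ as in Lemma \ref{generate}, and fix a nonempty $W\subset O$. For each bisection $B$ we have $r(BW)\subset O$, so
\[
f(\rho1_B)1_W=f1_{r(BW)}(\rho1_{BW})\in P.
\]
Hence $fA1_W\subset P$, and $f\in P$.
\end{proof}

We first apply the theorem to graphs. If $c$ is a cycle based at $v$ and $a\in R[x,x^{-1}]$, then $a(c)$ is obtained by substituting $v,c,c^*$ for $1,x,x^{-1}$.

\begin{corollary}\label{lpa}
Let $E$ be an arbitrary graph and $R$ any ring with identity. The prime ideals of $L_R(E)$ are exactly the following, where $H\neq E^0$ is hereditary and saturated:

(i) $\langle I_{(H,B_H)},\,\p E^0\rangle$, where $\p\in\Spec R$, the set $E^0\setminus H$ satisfies MT-3, and each cycle outside $H$ has an exit with range outside $H$;

(ii) $\langle I_{(H,B_H\setminus\{u\})},\,\p E^0\rangle$, where $\p\in\Spec R$, $u\in B_H$ and $E^0\setminus H=M(u)$;

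(iii) $\langle I_{(H,B_H)},\,(\q\cap R)E^0,\,\q(c)\rangle$, where $\q\in\Spec R[x,x^{-1}]$, $c$ is a cycle based at $v$ all of whose exits end in $H$, and $E^0\setminus H=M(v)$.

Each prime occurs once, up to rotation of $c$.
\end{corollary}

\begin{proof}
Let $Y$ correspond to $(H,S)$, and work in $E'=E\backslash(H,S)$. Every nonempty open set contains a cylinder $Z(\mu)$, which a bisection moves onto $Z(r(\mu))$. An arrow joins $Z(v)$ to $Z(w)$ exactly when $v$ and $w$ have a common descendant. So $Y$ is irreducible if and only if $(E')^0$ is nonempty and satisfies MT-3. As in \cite{Ra}, MT-3 allows at most one sink $u'$. It therefore holds exactly when either $S=B_H$ and $E^0\setminus H$ satisfies MT-3, or $S=B_H\setminus\{u\}$ and $E^0\setminus H=M(u)$.

A bisection $Z(\mu,\nu)$ with $|\mu|\neq|\nu|$ fixes at most one point. Hence $\Pi_Y\neq0$ exactly when $Y$ has an isolated point with nontrivial isotropy, that is, when $E'$ has a cycle $c$ without exits. In that case MT-3 forces $S=B_H$ and $E^0\setminus H=M(v)$, where $v$ is the base of $c$. The isolated points then form the orbit of $c^\infty$, and $\Pi_Y=|c|\Z$. We identify $t^{|c|}$ with $x$.

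It remains to identify $P(Y,\q)$. It contains the stated generators. Let $f=\sum\rho_i1_{Z(\mu_i,\nu_i)}\in L_R(E')$ lie in $P(Y,\q)$, and put $\p=\q\cap R$. Two of these bisections with different degrees act alike on at most one point, and such a point has nontrivial isotropy. Outside this finite set of points, the columns of $f$ have monomial entries, whose coefficients must lie in $\p$. Since $f$ is locally constant, $f(\gamma)\in\p$ unless $s(\gamma)$ is isolated and has nontrivial isotropy.

If $\Pi_Y=0$, this gives $f\in\langle\p E^0\rangle$. Otherwise, modulo $\langle\p E^0\rangle$, the function $f$ is supported on finitely many arrows over the orbit of $c^\infty$, with entries in $\q R[\Z]$. It is then a sum of elements $1_{\{\gamma\}}a(c)1_{\{\gamma'\}}$ with $a\in\q$.
\end{proof}

When $R$ is a field, $\p=0$ and $\q$ is zero or is generated by an irreducible polynomial. Corollary \ref{lpa} then becomes the main theorem of \cite{Ra}.

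For higher-rank graphs, recall that a \emph{maximal tail} of a row-finite $k$-graph without sources is a nonempty set $T$ of vertices with the following properties:
\begin{enumerate}
\item if $v\Lambda w\ne\emptyset$ and $w\in T$, then $v\in T$;
\item for $v\in T$ and $n\in\mathbb N^k$, some path in $v\Lambda^n$ has source in $T$;
\item for $v,w\in T$ there is $u\in T$ with $v\Lambda u\neq\emptyset$ and $w\Lambda u\neq\emptyset$.
\end{enumerate}
Let $Y(T)$ be the set of infinite paths with all their vertices in $T$.

\begin{corollary}\label{kp}
Let $\Lambda$ be a finitely aligned $k$-graph and $R$ any ring with identity. The prime ideals of $\KP_R(\Lambda)$ correspond bijectively to the pairs $(Y,\q)$, where $Y$ is the closure of the orbit of a boundary path and $\q\in\Spec R[\Pi_Y]$. Here $\Pi_Y\subset\Z^k$ consists of the differences $d(\mu)-d(\nu)$ such that $s(\mu)=s(\nu)$ and $\mu y=\nu y$ for all $y$ in some nonempty relatively open subset of $Y\cap Z(s(\mu))$.

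If $\Lambda$ is row-finite without sources, the sets $Y$ are exactly the sets $Y(T)$ for the maximal tails $T$.
\end{corollary}

\begin{proof}
The first part is Theorem \ref{main}, since $G_\Lambda$ is second countable and is covered by the $Z(\mu,\nu)$. In the row-finite case without sources, the cylinders $Z(\lambda)$ form a basis, and a bisection moves $Z(\lambda)$ onto $Z(s(\lambda))$. Hence $Y\mapsto\{v:Z(v)\cap Y\neq\emptyset\}$ is a bijection from closed invariant sets onto sets satisfying (1) and (2), with inverse $T\mapsto Y(T)$. Irreducibility corresponds to $T$ being nonempty and satisfying (3).
\end{proof}

\section{The stratification of $\Spec A_R(G)$}

By Theorem \ref{main}, $\Spec A$ is the disjoint union of the strata
\[
\{P(Y,\q):\q\in\Spec R[\Pi_Y]\},\qquad Y\text{ irreducible}.
\]
The map $\q\mapsto P(Y,\q)$, defined on all ideals of $R[\Pi_Y]$, preserves intersections and both preserves and reflects inclusions. So each stratum is homeomorphic to $\Spec R[\Pi_Y]$. We now describe how the strata fit together.

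Let $Y'\subset Y$ be irreducible and put $\Pi'=\Pi_{Y'}$. For finite $F\subset\Pi'$ and $x\in Y'_F$, choose bisections $C_h\ni(x,h,x)$ of degree $h$, for $h\in F$. The \emph{pattern} of a point $y$ near $x$ is $\{h\in F:C_h\cdot y=y\}$. Let $\mathcal P_x(F)$ be the set of patterns that occur at points of $Y$ in every neighbourhood of $x$. It does not depend on the choice of the $C_h$, and every $y\in Y$ sufficiently near $x$ has its pattern in $\mathcal P_x(F)$. If $h,h',h-h'\in F$, then for $y$ near $x$,
\begin{equation}\label{diff}
C_h\cdot y=C_{h'}\cdot y\iff C_{h-h'}\cdot y=y.
\end{equation}

\begin{definition}
$\mathcal L(Y,Y')$ is the set of all $L\subset\Pi'$ such that $L\cap F\in\mathcal P_x(F)$ for every finite $F\subset\Pi'$ and every $x\in Y'_F$.
\end{definition}

This set does not depend on $R$. It is closed in the compact space $\{0,1\}^{\Pi'}$. Its members contain $0$, and so they are subgroups by \eqref{diff}.

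\begin{lemma}\label{patterns}
For each finite $F\subset\Pi'$ there is $x\in Y'_F$ with $\mathcal P_x(F)=\{L\cap F:L\in\mathcal L(Y,Y')\}$.
\end{lemma}

\begin{proof}
For $S\subset F$, consider $\{x\in Y'_F:S\notin\mathcal P_x(F)\}$. This set is open in $Y'$, because the $C_h$ chosen at $x$ also serve at nearby points of $Y'$. It is invariant, as one sees by conjugating the $C_h$ by a bisection. Intersecting those of these sets that are nonempty, inside $Y'_F$, gives a nonempty open invariant set $O_F\subset Y'_F$. On it $\mathcal P_x(F)$ equals $\mathcal P(F):=\bigcap_{z\in Y'_F}\mathcal P_z(F)$.

If $F\subset F'$, evaluation at a point of $O_F\cap O_{F'}$ shows that $S\mapsto S\cap F$ maps $\mathcal P(F')$ onto $\mathcal P(F)$. By compactness of $\{0,1\}^{\Pi'}$, every member of $\mathcal P(F)$ extends to a member of $\mathcal L(Y,Y')$. So any $x\in O_F$ will do.
\end{proof}

\begin{theorem}\label{order}
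Let $Y,Y'$ be irreducible, let $\q$ be any ideal of $R[\Pi_Y]$, and let $\q'$ be a prime ideal of $R[\Pi_{Y'}]$. Then $P(Y,\q)\subset P(Y',\q')$ if and only if $Y'\subset Y$ and
\[
\q R[\Gamma]\cap R[L]\subset\q'\quad\text{for some }L\in\mathcal L(Y,Y').
\]
If $\Gamma$ is finitely generated, $\mathcal L(Y,Y')$ may be replaced by a finite subset depending only on $Y$ and $Y'$.
\end{theorem}

\begin{proof}
The inclusion $Y'\subset Y$ is necessary by Theorem \ref{main}(i), so assume it. Write $\mathcal L=\mathcal L(Y,Y')$ and $\q_L=\q R[\Gamma]\cap R[L]$.

Let $a=\sum a_ht^h\in R[\Pi']$, and let $F$ consist of the support of $a$ and its differences. For $x\in Y'_F$ and a small neighbourhood $U$ of $x$, put $g_{a,U}=\sum a_h1_{C_hU}$. Suppose that $y\in U$ has pattern $L\cap F$, with $L$ a subgroup. By \eqref{diff}, the nonzero entries in column $y$ of $g_{a,U}$ are the nonzero components of $a$ along the cosets of $L$. Hence
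\begin{equation}\label{column}
\text{column $y$ of $g_{a,U}$ has all entries in $\q R[\Gamma]$}\iff a\in\q_LR[\Pi'].
\end{equation}

Suppose that $\q_L\subset\q'$ for some $L\in\mathcal L$, but that there is $f\in P(Y,\q)\setminus P(Y',\q')$. By Lemma \ref{extract} applied to $G|_{Y'}$, some element of $AfA$ restricts to $a_V$ with $a\notin\q'$ and $V\neq\emptyset$. Take $x\in V\subset Y'_F$. By Lemma \ref{local}, $g_{a,U}\in P(Y,\q)$ for small $U$. Some $y\in Y\cap U$ has pattern $L\cap F$, so \eqref{column} gives $a\in\q'$, a contradiction.

Suppose instead that for each $L\in\mathcal L$ there is $a_L\in\q_L\setminus\q'$. Containing the support of $a_L$ is an open condition on a subgroup. By compactness there are $a_1,\dots,a_m\in R[\Pi']\setminus\q'$ such that, for every $L\in\mathcal L$, some $a_j$ lies in $\q_L$. As $\q'$ is prime, there are $\rho_j\in R$ with
\[
a=a_1\rho_1a_2\cdots\rho_{m-1}a_m\notin\q'.
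\]
Then $a\in\q_LR[\Pi']$ for every $L\in\mathcal L$. Choose $x$ as in Lemma \ref{patterns}. For small $U$, \eqref{column} shows that $g_{a,U}\in P(Y,\q)$. But $g_{a,U}[x,x]=a$, so $g_{a,U}\notin P(Y',\q')$.

Finally, if $\Gamma$ is finitely generated, the sets $\{L':L'\supset L\}$ with $L\in\mathcal L$ are open and cover $\mathcal L$. Finitely many of them suffice, and $\q_L$ increases with $L$.
\end{proof}

Since $\q$ need not be prime, Theorem \ref{order} gives the closure of any subset of a stratum. It therefore determines the Zariski topology whenever there are finitely many strata, as for a finite $k$-graph without sources.

\section{Prime ideals over arbitrary ample groupoids}

From now on $R$ is commutative. In this section $G$ is any ample groupoid, possibly non-Hausdorff.

Fix $x\in X$, with orbit $O_x$ and isotropy group $G_x$. For each $y\in O_x$ choose an arrow $\gamma_y$ from $x$ to $y$. For $y,z\in O_x$ put
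\[
f_{y,z}=\sum_{\gamma:z\to y}f(\gamma)\,\gamma_y^{-1}\gamma\gamma_z\in R[G_x].
\]
This represents $A$ by matrices with finite rows and columns. The ideal \emph{induced} from an ideal $Q$ of $R[G_x]$ is
\[
\Ind_x(Q)=\{f\in A:f_{y,z}\in Q\text{ for all }y,z\in O_x\}.
\]
Clearly $\Ind_x(Q)\Ind_x(Q')\subset\Ind_x(QQ')$. If an $R[G_x]$-module has annihilator $Q$, the module induced from it has annihilator $\Ind_x(Q)$, and induction preserves simplicity \cite{St1,St2}. So $\Ind_x(Q)$ is primitive when $Q$ is. \emph{Exel's conjecture} asserts that all primitive ideals of $A$ arise in this way.

The next lemma collects localization facts of the kind used in \cite{DE,De,RV}.

\begin{lemma}\label{fibre}
(a) For an ideal $P$ of $A$, the entries of the elements of $P$ form an ideal $P_x$ of $R[G_x]$. If row $y$ of $f$ has all its entries in $P_x$, then $1_Uf\in P$ for some neighbourhood $U$ of $y$.

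(b) If $Q$ is prime, then so is $\Ind_x(Q)$.
\end{lemma}

\begin{proof}
Let $f\in A$, $y,z,y',z'\in O_x$ and $\alpha,\beta\in G_x$. Choose bisections $B\ni\gamma_{y'}\alpha\gamma_y^{-1}$ and $C\ni\gamma_z\beta\gamma_{z'}^{-1}$ such that $r(C)$ contains no $w\neq z$ with $f_{y,w}\neq0$. Then row $y'$ of $1_Bf1_C$ has $\alpha f_{y,z}\beta$ in column $z'$ and zeros elsewhere.

(a) It follows that $P_x$ is an ideal, and that every finite row over $P_x$ is row $y$ of an element of $P$. Subtracting such an element, we may suppose that row $y$ of $f=\sum\rho_i1_{B_i}$ is zero. Choose $U\ni y$ missing each $r(B_i)$ that does not contain $y$. Take it so small that $UB_i=UB_j$ whenever $B_i$ and $B_j$ share an arrow with range $y$. Then $1_Uf=0$.

(b) The ideal $\Ind_x(Q)$ is proper. If $f_{y,z}\notin Q$ and $g_{y',z'}\notin Q$, choose $\beta\in G_x$ with $f_{y,z}\beta g_{y',z'}\notin Q$. By the first paragraph, this is an entry of an element of $(AfA)g$.
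\end{proof}

Now fix a prime ideal $P$ of $A$. The ideal $\p=\{\rho\in R:\rho A\subset P\}$ is prime, and $A/P$ is torsion-free over $R/\p$. Let $K$ be the field of fractions of $R/\p$. Define
\[
\Supp f=\{y\in X:1_Uf\notin P\text{ for every neighbourhood $U$ of $y$}\}.
\]
This set is compact, it is nonempty when $f\notin P$, and $\Supp(fg)\subset\Supp f$. Moreover,
\begin{equation}\label{supp}
x\in\Supp(gf)\ \Longrightarrow\ O_x\cap\Supp f\neq\emptyset .
\end{equation}
Indeed, suppose that $\Supp f$ misses $O_x$ and write $g=\sum\rho_i1_{B_i}$. For a small neighbourhood $U$ of $x$ we have $1_{s(UB_i)}f\in P$ for all $i$, and hence $1_Ugf\in P$.

\begin{lemma}\label{point}
If $G$ is second countable, there is $x\in X$ such that $O_x$ meets $\Supp f$ for every $f\notin P$.
\end{lemma}

\begin{proof}
The ring $A/P$ embeds in the prime $K$-algebra $D=(A/P)\otimes_{R/\p}K$. Each element of $D$ is a scalar multiple of an element of $A/P$, so $\Supp$ and its properties extend to $D$.

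The images of the $1_B$ form a countable, multiplicatively closed spanning set of $D$. Choose a basis among them, and a countable subfield $K_0$ containing the coordinates of all of them. Their $K_0$-span $D_0$ is a countable ring, and $D=D_0\otimes_{K_0}K$.

List the nonzero elements of $D_0$ as $b_1,b_2,\dots$. Put $f_1=b_1$, and use primeness to choose $k_n\in D$ with $f_{n+1}=f_nk_nb_{n+1}\ne0$. The nonempty compact sets $\Supp f_n$ decrease, so they have a common point $x$. By \eqref{supp}, $O_x$ meets every $\Supp b_n$.

Any nonzero $b\in D$ is a sum $\sum\lambda_ib_{n_i}$ with the $\lambda_i\in K$ linearly independent over $K_0$. Then $1_Ub=0$ implies $1_Ub_{n_1}=0$, so $\Supp b\supset\Supp b_{n_1}$.
\end{proof}

\begin{lemma}\label{msystem}
Let $\Sigma\subset A\setminus P$ be a nonempty set that meets $(AfA)(AgA)$ for all $f,g\in\Sigma$. Suppose that $O_x$ meets $\Supp f$ for all $f\in\Sigma$, and that $K[G_x]$ satisfies the ascending chain condition on ideals. Then there is a prime ideal $Q$ of $R[G_x]$ with $P\subset\Ind_x(Q)$ and $\Sigma\cap\Ind_x(Q)=\emptyset$.
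\end{lemma}

\begin{proof}
For an ideal $I\supset\p R[G_x]$ put $I^\sharp=\{a:\rho a\in I\text{ for some }\rho\in R\setminus\p\}$. The ideals with $I=I^\sharp$ correspond to the ideals of $K[G_x]$.

Let $f\in\Ind_x(P_x^\sharp)$ and $y\in O_x$. For some $\rho\notin\p$, row $y$ of $\rho f$ has its entries in $P_x$. By Lemma \ref{fibre}(a) and torsion-freeness, $y\notin\Supp f$. Thus $\Ind_x(P_x^\sharp)$ misses $\Sigma$.

Choose $Q=Q^\sharp\supset P_x^\sharp$ maximal such that $\Ind_x(Q)$ misses $\Sigma$. Suppose that $I_1I_2\subset Q$ for ideals $I_1,I_2\supsetneq Q$. Then $I_1^\sharp I_2^\sharp\subset Q$, and both $\Ind_x(I_j^\sharp)$ meet $\Sigma$. So their product, which lies in $\Ind_x(Q)$, meets $\Sigma$. This contradiction shows that $Q$ is prime.
\end{proof}

\begin{theorem}\label{induced}
Let $G$ be an ample groupoid, $R$ a commutative ring, and $P$ a prime ideal of $A_R(G)$.

(i) If $G$ is second countable, then $P=\Ind_x(P_x)$ for some $x\in X$.

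(ii) Suppose that every $K[G_x]$ satisfies the ascending chain condition on ideals, as it does when the isotropy groups are polycyclic-by-finite. Then $P$ is an intersection of ideals induced from prime ideals. If also $G$ is second countable, then $P=\Ind_x(Q)$ for a single point $x$ and a prime ideal $Q$ of $R[G_x]$.
\end{theorem}

\begin{proof}
(i) Take $x$ from Lemma \ref{point}. Clearly $P\subset\Ind_x(P_x)$, and Lemma \ref{fibre}(a) gives the reverse inclusion.

(ii) Given $f\notin P$, put $f_1=f$ and choose $k_n\in A$ with $f_{n+1}=f_nk_nf_n\notin P$. Apply Lemma \ref{msystem} to $\Sigma=\{f_n:n\geq1\}$ and a point $x\in\bigcap_n\Supp f_n$. This gives an ideal induced from a prime that contains $P$ and not $f$. If $G$ is second countable, apply Lemma \ref{msystem} to $\Sigma=A\setminus P$ and the point of Lemma \ref{point}.
\end{proof}

Second countability cannot be dropped from the last assertion. The prime non-primitive Leavitt path algebras of acyclic graphs in \cite{ABR} have trivial isotropy, so their zero ideals are not induced. Theorem \ref{counter} will show that the chain condition cannot be dropped either.

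\section{Primitive ideals of $A_R(G)$}

We use the standard fact that a division algebra of countable dimension over an uncountable field is algebraic. The next proof combines it with Martindale's minimal length argument, along the lines of the countable separation arguments of Dixmier and Irving \cite{Ir}.

\begin{theorem}\label{exel}
Let $K$ be an uncountable field, and let $G$ be a second countable ample groupoid with finitely generated abelian isotropy groups. Then every primitive ideal of $A_K(G)$ is $\Ind_x(\m)$ for some $x\in X$ and some maximal ideal $\m$ of $K[G_x]$.
\end{theorem}

\begin{proof}
Let $P$ be the annihilator of a simple module $M$. Write $D=A/P=D_0\otimes_{K_0}K$ as in Lemma \ref{point}. The division algebra $\End_D(M)$ has countable dimension, so it is algebraic over $K$.

We claim that every nonzero ideal $J$ of $D$ contains a nonzero element of $D_0$. Choose $0\neq f=\sum_{i=1}^n\lambda_if_i\in J$ with $f_i\in D_0$, $\lambda_i\in K$, $\lambda_1=1$ and $n$ minimal. For $b\in D_0$, the element $f_1bf-fbf_1\in J$ has a shorter expression, so it is zero. By linearity, $f_1bf=fbf_1$ for all $b\in D$.

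Fix $\xi\in M$ with $f_1\xi\neq0$. If $bf_1\xi=0$, then $f_1Dbf\xi=fDbf_1\xi=0$, which forces $bf\xi=0$. So $\theta(bf_1\xi)=bf\xi$ defines an element $\theta\in\End_D(M)$. Since $fbf_1\xi=f_1bf\xi$, we have $f=f_1\theta$ as operators on $M$. In particular $\theta\ne0$, and so $1=\sum_{j=1}^l\kappa_j\theta^j$ for some $\kappa_j\in K$.

As $D$ is prime and is spanned by $D_0$, there are $b_i\in D_0$ with
\[
w=f_1b_1f_1\cdots b_{l-1}f_1\neq0.
\]
The operator $\theta^jw$ is obtained by replacing $j$ of the $l$ factors $f_1$ by $f$, so it lies in $J$. Hence $w=\sum\kappa_j\theta^jw\in J\cap D_0$, which proves the claim.

By Theorem \ref{induced}, $P=\Ind_x(Q)$ with $Q$ prime. For each nonzero $b\in D_0$, choose a nonzero entry of its matrix over the domain $K[G_x]/Q$. Inverting these countably many elements gives a nonzero commutative algebra of countable dimension. It maps onto a field, which is algebraic over $K$. The kernel $\m\supset Q$ of the map from $K[G_x]$ to this field is therefore maximal. The ideal $\Ind_x(\m)/P$ contains no nonzero element of $D_0$, so it is zero.
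\end{proof}

Suppose now that $G$ is injectively graded, and identify $G_x$ with a subgroup of $\Gamma$. Let $Y$ be the closure of $O_x$. Each nonempty $Y_h$ contains $x$, so $\Pi_Y\subset G_x$. For a prime ideal $Q$ of $R[G_x]$,
\begin{equation}\label{indP}
\Ind_x(Q)=P\bigl(Y,\;Q\cap R[\Pi_Y]\bigr).
\end{equation}
Indeed, the left side is prime, it contains $1_U$ exactly when $U$ misses $O_x$, and it contains a lift of $a_V$ ($V\neq\emptyset$) exactly when $a\in Q$. So Theorem \ref{main} applies.

\begin{corollary}\label{uncountable}
Let $K$ be an uncountable field, and let $G$ be second countable and injectively graded by a finitely generated abelian group; for example, $G=G_\Lambda$ with $\Lambda$ finitely aligned. A prime ideal $P(Y,\q)$ of $A_K(G)$ is primitive if and only if $\q$ is maximal.
\end{corollary}

\begin{proof}
By the Nullstellensatz, maximal ideals of $K[G_x]$ contract to maximal ideals of $K[\Pi_Y]$. So necessity follows from Theorem \ref{exel} and \eqref{indP}. Conversely, take $x$ with dense orbit in $Y$. As $K[G_x]$ is free over $K[\Pi_Y]$, a maximal ideal $\q$ is the contraction of a maximal ideal $\m$. Then $P(Y,\q)=\Ind_x(\m)$ is primitive.
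\end{proof}

Over countable rings the answer is different. The idea of the next proof comes from Formanek's theorem that a free algebra of rank at least two over a countable domain is primitive (see \cite[\S11]{Lam}).

\begin{proposition}\label{countable}
Let $G$ be injectively graded, and let $P(Y,\q)$ be a prime ideal with $R[\Pi_Y]/\q$ countable. Suppose that $V\neq\emptyset$ is a compact open subset of $Y$ whose points all have dense orbits in $Y$. Suppose also that $G|_Y$ has two bisections $C,C'$ with source $V$ and with disjoint ranges contained in $V$. Then $P(Y,\q)$ is primitive.
\end{proposition}

\begin{proof}
We may assume that $Y=X$. Note that $V\subset X_h$ for all $h\in\Pi$. The bisections $S_i=C^iC'$, $i\geq0$, have source $V$ and pairwise disjoint ranges in $V$. Let $a_1,a_2,\ldots\in R[\Pi]\setminus\q$ represent all the nonzero classes modulo $\q$. Let $\Omega$ be obtained from $R[\Gamma]/\q R[\Gamma]$ by inverting all the $a_i$. It is nonzero, because $R[\Gamma]/\q R[\Gamma]$ is free over the domain $R[\Pi]/\q$. Through its matrices, $A$ acts on the set of all functions $X\to\Omega$, and $P(X,\q)$ acts as zero.

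Fix $z_0\in r(S_0)$. The points $S_{i_1}\cdots S_{i_l}\cdot z_0$, with $l\geq0$ and all $i_j\geq1$, are distinct for distinct words. Define $\xi$ on these points by $\xi(z_0)=1$ and
\[
\xi(S_i\cdot z)=a_i^{-1}t^n\xi(z)\qquad\text{where }(S_i\cdot z,n,z)\in S_i,\ i\geq1.
\]
Put $\xi=0$ elsewhere. The displayed equation then holds for every $z\in V$. Hence $\xi=1_V\xi$ and $\xi=(a_i)_V1_{S_i^{-1}}\xi$ for all $i\geq1$.

By Zorn's lemma the cyclic module $A\xi$ has a simple quotient, in which $\xi$ has nonzero image. Its annihilator is a prime ideal $P(Y',\q')\supset P(X,\q)$ that contains neither $1_V$ nor any $(a_i)_V$. So $Y'$ meets $V$, which gives $Y'=X$, and then $\q'=\q$.
\end{proof}

\begin{corollary}\label{finite}
Let $\Lambda$ be a row-finite $k$-graph without sources and with finitely many vertices, and let $K$ be any field. For a maximal tail $T$, choose $v\in T$ with $w\Lambda v\neq\emptyset$ for all $w\in T$, and put $V=Z(v)\cap Y(T)$. A prime ideal $P(Y(T),\q)$ of $\KP_K(\Lambda)$ is primitive if and only if either $\q$ is maximal, or $K$ is countable and $V$ has more than one point.
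\end{corollary}

\begin{proof}
By Corollary \ref{uncountable} we may suppose that $K$ is countable. Every point of $V$ has dense orbit in $Y(T)$, by the choice of $v$.

If $V$ has two points, there are distinct $\alpha,\beta\in v\Lambda^n$ with sources in $T$. Extend them to cycles $\alpha\alpha'$ and $\beta\beta'$ at $v$. Proposition \ref{countable} applies to the restrictions of $Z(\alpha\alpha',v)$ and $Z(\beta\beta',v)$.

If $V=\{x\}$, then $\Pi_{Y(T)}=G_x$, and the corner of $A/P(Y(T),\q)$ cut out by $1_V$ is $K[G_x]/\q$. A nonzero commutative corner of a primitive ring is a field, so primitivity forces $\q$ to be maximal. The converse follows from \eqref{indP}.
\end{proof}

\subsection{Examples}

We first show that Theorem \ref{exel} fails for countable coefficients.

\begin{example}
Let $\Lambda$ be the $2$-graph with one vertex, two edges $e_1,e_2$ of degree $(1,0)$ and one edge $f$ of degree $(0,1)$, where $e_if=fe_i$. Its path space $X$ is irreducible and $\Pi_X=0\oplus\Z$. By Corollary \ref{finite}, the ring $\KP_K(\Lambda)$ is primitive if and only if $K$ is countable. By \eqref{indP} and the Nullstellensatz, its zero ideal $P(X,0)$ is never induced from a primitive ideal. So Exel's conjecture fails for $G_\Lambda$ over every countable field.
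\end{example}

\begin{example}
Let $E$ have one vertex and two loops. Proposition \ref{countable} shows that $L_R(E)=L_R(1,2)$ is primitive for every countable integral domain $R$. Nguyen \cite{Ng} proved primitivity, by induced modules, when the fraction field of $R$ is obtained by inverting one element. The ring $\Z$ is not of that kind. Every maximal ideal of $\Z$ or $\Z[x,x^{-1}]$ contains a prime number. So the zero ideal of $L_\Z(1,2)$ is primitive but is not induced from a primitive ideal.
\end{example}

Finally, finite generation of the isotropy cannot be omitted, whatever the coefficients.

\begin{theorem}\label{counter}
There is a minimal, second countable, Hausdorff ample groupoid $G$ with abelian isotropy groups which has the following property. For every nonzero commutative ring $R$, some primitive ideal of $A_R(G)$ is not an intersection of ideals induced from prime ideals. In particular, Exel's conjecture fails over every such $R$.
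\end{theorem}

\begin{proof}
Let $N$ be the free abelian group on $g_i$, $i\in\Z$. Let $\Delta=N\rtimes\langle u\rangle=\Z\wr\Z$, where $ug_iu^{-1}=g_{i+1}$. Let $\Delta$ act on the space $X$ of $2$-adic integers, with $N$ acting trivially and $u$ adding $1$. Let $G$ be the transformation groupoid. Every isotropy group is $N$, and
\[
A=\bigoplus_{n\in\Z}\mathcal C[N]\,u^n,
\]
where $\mathcal C$ is the ring of locally constant functions $X\to R$.

Put $\varepsilon_i=g_i-1$, and let $J$ be the ideal of $A$ generated by all the $\varepsilon_i^2$. The ring $A/J=\bigoplus_n\overline{\mathcal C}u^n$ is $\Z$-graded. Here $\overline{\mathcal C}=\mathcal C[N]/(\varepsilon_i^2:i\in\Z)$ is free over $\mathcal C$ on the squarefree monomials in the $\varepsilon_i$. The element $w=\varepsilon_0u$ of $A/J$ has degree one, and
\[
w^n=\varepsilon_0\varepsilon_1\cdots\varepsilon_{n-1}u^n\neq0\qquad(n\geq1).
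\]
If $b(1-w)=1$, comparison of degrees shows that the component of $b$ in degree $n$ is $w^n$ for every $n\geq0$, which is impossible. So $1-w$ lies in a maximal left ideal of $A/J$. The corresponding simple module contains a nonzero vector fixed by $\varepsilon_0u$. Its annihilator $P$ in $A$ is thus a primitive ideal with $J\subset P$ and $\varepsilon_0\notin P$.

Suppose that $P\subset\Ind_x(Q)$ with $Q$ a prime ideal of $R[N]$. The matrix of $\varepsilon_0$ is diagonal, and its diagonal entries are the $\varepsilon_j$, $j\in\Z$. Since $\varepsilon_0^2\in P$, every $\varepsilon_j^2$ lies in $Q$. As $R[N]$ is commutative, every $\varepsilon_j$ lies in $Q$, and so $\varepsilon_0\in\Ind_x(Q)$. Hence the intersection of all such ideals $\Ind_x(Q)$ is strictly larger than $P$.
\end{proof}

\end{document}
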